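\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\Cic}{\mathcal{C}_0^\infty}
\newcommand{\Zf}{\mathcal{Z}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Vf}{\mathcal{V}}
\newcommand{\Yf}{\mathcal{Y}}
\newcommand{\Kf}{\mathcal{K}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Nf}{\mathcal{N}}

\title[Hypo-ellipticity under weak concavity]{An elementary proof of
hypo-ellipticity for weakly concave $CR$-manifolds}
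\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Nacinovich and Porten on the
smoothness of $CR$ distributions under a bracket condition involving the
kernel of the Levi form. It uses integration by parts, mollifiers and the
Fourier transform, and needs neither pseudodifferential operators nor
fractional Sobolev spaces.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
On an abstract $CR$ manifold whose scalar Levi forms are all indefinite,
$CR$ distributions are smooth (see \cite{HN96}). Many homogeneous examples
violate this hypothesis, and in \cite{HN00} it was replaced by a trace
condition together with finite type. In \cite{AHNP} the trace condition was
imposed only on some of the $(0,1)$ vector fields. It then reads
\[
 {\sum}_{j=1}^r[Z_j,\bar Z_j]=\bar L_0-L_0,
\]
with $L_0,Z_1,\hdots,Z_r$ of type $(0,1)$, and smoothness follows when the
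holomorphic tangent directions and their iterated brackets with the
$\re Z_j$ and $\im Z_j$ fill the tangent space. Nacinovich and Porten
\cite[Theorem 3.2]{NP} proved that brackets with $\re L_0$ may be used as
well. They view $\re L_0$ as the drift of a second order operator of
Kolmogorov type, and follow the method of Kohn \cite{K73},
\cite[\S22.2]{Hor85} for H\"ormander's theorem \cite{Hor67}. To the
subelliptic estimates of \cite{AHNP,HN00} they add a pseudodifferential
estimate for brackets with the drift, and they conclude by a bootstrap in the
scale of Sobolev spaces.

Here we prove their theorem, in the same generality, without leaving the first
order system. The mollifications of a $CR$ distribution, taken with all
kernels of a natural class, span a space which every $(0,1)$ vector field maps
into itself. On such a space these vector fields can be applied any number of
times at no cost. Four uses of a single integration by parts formula then
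handle $Z_1,\hdots,Z_r$ and $L_0$ together. The outcome is that
differentiation does not increase the rate at which the mollifications blow
up, and this forces the distribution to be smooth. No second order operator is
studied, and no Sobolev exponent has to be followed through the brackets. The
argument is qualitative: the a priori estimate which serves as an intermediate
step in \cite{NP} is neither used nor reproved.

Several ingredients are borrowed. The plan of collecting the vector fields
which gain something, and of showing that they are preserved by brackets, is
Kohn's (see \cite{Br} for a comparison of the classical proofs). Their
invariance under conjugation goes back to \cite[p.~949]{K05} and
\cite[\S1]{AHNP}. Formula \eqref{eq:id} below polarizes the energy identity of
\cite[Theorem 2.5]{HN00} and \cite[\S2]{AHNP}, and we use it to obtain an
inequality of Landau--Kolmogorov type. Invariance under a module of vector
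fields is familiar from conormal distributions \cite[\S18.2]{Hor85}.
Lemma~\ref{lem:fr} is the computation behind Friedrichs' lemma \cite{F44}. The
final step is Oberguggenberger's criterion
$\mathcal G^\infty\cap\mathcal D'=\Ci$ from the theory of Colombeau algebras
(\cite[\S25]{Ob}, see also \cite{PSV}). All of these are proved below in the
form needed. What we have not found in the literature is their combination
through invariant spaces of mollifications, in Lemma~\ref{lem:int} and
Proposition~\ref{prop:main}.

In \S\ref{s1} we recall the definitions. The hypo-ellipticity theorem is
stated and proved in \S\ref{s2}. In \S\ref{s3} we check that it still yields
the maximum modulus principle along leaves of \cite[Theorem 3.7]{NP}, which
improved a result of \cite{HN03}.

\section{$\Zf$-manifolds and null systems: preliminaries and notation}
\label{s1}
Throughout, $M$ is a smooth manifold of real dimension $m$, carrying a
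\emph{$\Zf$-structure}. This is a sheaf $\Zf$ of germs of smooth complex
vector fields which is a module over the smooth complex valued functions. The
main example is the sheaf of $(0,1)$ vector fields of a $CR$ manifold, but
nothing is assumed about the rank of $\Zf$, its integrability, or
$\Zf\cap\bar\Zf$. We put $\Hf=\{\re Z\mid Z\in\Zf\}$.

A function or distribution is \emph{$CR$} if it is annihilated by $\Zf$. As in
\cite{NP}, $M$ has \emph{property $(H)$ at $p$} if, at all points of some
neighborhood of $p$, every germ of $CR$ distribution is smooth.

\begin{defn}
A \emph{null system} on an open subset $\Omega$ of $M$ is a finite sequence
$(L_0,Z_1,\hdots,Z_r)$ of elements of $\Zf(\Omega)$ such that
\begin{equation}\label{eq:null}
 {\sum}_{j=1}^r[Z_j,\bar Z_j]=\bar L_0-L_0 .
\end{equation}
\end{defn}
On a $CR$ manifold, an $L_0$ satisfying \eqref{eq:null} exists exactly when
the vector valued Levi form vanishes on the semi-positive tensor
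$\sum_jZ_j\otimes\bar Z_j$.

We fix an arbitrary collection $\Kf$ of null systems, defined on open subsets
of $M$. The one used in \cite[(3.4), (3.5)]{NP} consists of the systems which
represent sections of the kernel of the Levi form.

\begin{defn}\label{def:Y}
Let $\Vf_2$ be the distribution of real vector fields generated, by brackets
and by linear combinations with smooth real coefficients, by
\[
 \re L_0,\quad \re Z_j,\quad \im Z_j\qquad (1\leq j\leq r),
\]
where $(L_0,Z_1,\hdots,Z_r)$ runs through $\Kf$. Let
\[
 \Yf=\Hf+[\Vf_2,\Hf]+[\Vf_2,[\Vf_2,\Hf]]+\cdots,
\]
where linear combinations with smooth real coefficients are again understood.
\end{defn}
The generators of $\Vf_2$ lie in $\Hf$, and hence $\Vf_2\subset\Yf$.

\section{Growth exponents and the $(H)$ property}\label{s2}
The last assertion of the following statement is \cite[Theorem 3.2]{NP}.

\begin{thm}\label{thm:H}
Assume that the values at $p$ of the sections of $\Yf$ span $T_pM$. If $u$ is
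a distribution on a neighborhood of $p$, and $Zu$ is smooth for every local
section $Z$ of $\Zf$, then $u$ is smooth near $p$. In particular, $M$ has
property $(H)$ at~$p$.
\end{thm}

We work in a coordinate ball $U\subset\R^m$ centered at $p$. Denote by $\Vf_U$
and $\Yf_U$ the modules of vector fields on $U$ formed as in
Definition~\ref{def:Y} from $\Hf(U)$ and from those systems of $\Kf$ which are
defined on all of $U$. A germ of $\Yf$ is built from finitely many vector
fields. Hence, for every sufficiently small $U$, the module $\Yf_U$ contains a
frame of $TU$, so that
\begin{equation}\label{eq:span}
 \partial_1,\hdots,\partial_m\in\Yf_U .
\end{equation}
We assume \eqref{eq:span} in the rest of this section. All differential
operators have coefficients in $\Ci(U)$. We write $(\,\cdot\,|\,\cdot\,)$ and
$\|\cdot\|$ for the scalar product and the norm of $L^2(U,dx)$. The formal
adjoint of a complex vector field $Y$ is $Y^*=-\bar Y-\dv\bar Y$.

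\subsection*{Stable spaces}
By a \emph{family} we mean a collection $f=(f_t)_{0<t<1}$ of functions in
$\Cic(U)$ whose supports lie in one compact subset of $U$. Operators, norms
and scalar products are applied for each $t$ separately. The \emph{growth
exponents} of a family $f$ and of a set $E$ of families are
\[
 \gamma(f)=\inf\{s\in\R\mid \|f_t\|=O(t^{-s})\text{ as }t\to0\},\qquad
 \gamma(E)={\sup}_{f\in E}\,\gamma(f).
\]
The exponent of a numerical function of $t$ is defined likewise. For families
of exponent $<+\infty$ and for $\phi\in\Ci(U)$ we have
\begin{gather*}
 \gamma(f+g)\leq\max\{\gamma(f),\gamma(g)\},\qquad
 \gamma(\phi f)\leq\gamma(f),\\
 \gamma\big((f|g)\big)\leq\gamma(f)+\gamma(g),\qquad
 \gamma\big(\|f\|^2\big)=2\gamma(f).
\end{gather*}

\begin{defn}
A linear space $E$ of families is \emph{stable} if $\phi E\subset E$ and
$ZE\subset E$ for all $\phi\in\Ci(U)$ and $Z\in\Zf(U)$. We denote by
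$E^{(\ell)}$ the span of the families $Df$, where $f\in E$ and $D$ is a
differential operator of order $\leq\ell$.
\end{defn}
If $E$ is stable, then so is $E^{(\ell)}$, because $ZDf=DZf+[Z,D]f$ and
$[Z,D]$ has order $\leq\ell$. Moreover $E^{(1)}=E+\sum_i\partial_iE$ and
$(E^{(\ell)})^{(1)}=E^{(\ell+1)}$.

\begin{lem}\label{lem:int}
Let $(L_0,Z_1,\hdots,Z_r)$ be a null system on $U$, and $F$ a stable space
with $\gamma(F)\leq b$ for a real number $b$. If $g\in F$ and
$\gamma(g)\leq b-4\delta$ for some $\delta>0$, then
\[
 \gamma(Vg)\leq b-\delta\qquad\text{for }V=L_0,Z_1,\hdots,Z_r.
\]
\end{lem}
\begin{proof}
By \eqref{eq:null} we have $\sum_j[Z_j,Z_j^*]=L_0+L_0^*+c$, with
$c\in\Ci(U)$. Thus, for all families $f,h$,
\begin{equation}\label{eq:id}
 {\sum}_j(Z_j^*f|Z_j^*h)
 ={\sum}_j(Z_jf|Z_jh)+(L_0f|h)+(f|L_0h)+(cf|h).
\end{equation}
Since $F$ is stable, $f=h\in F$ in \eqref{eq:id} gives
\begin{equation}\label{eq:adj}
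 \gamma(Z_j^*h)\leq b\qquad\text{for all }h\in F.
\end{equation}
This applies to $h=Z_jg$. Therefore the equality
$\|Z_jg\|^2=(g|Z_j^*Z_jg)$ yields
\[
 \gamma(Z_jg)\leq b-2\delta .
\]
Next take $f=h=g$ in \eqref{eq:id}. Every term on the right has exponent at
most $2b-4\delta$, and so
\[
 \gamma(Z_j^*g)\leq b-2\delta .
\]
Finally take $f=g$ and $h=L_0g\in F$. Then \eqref{eq:id} becomes
\[
 \|L_0g\|^2={\sum}_j(Z_j^*g|Z_j^*h)-{\sum}_j(Z_jg|Z_jh)-(g|L_0h)-(cg|h).
\]
In each scalar product the first factor has exponent $\leq b-2\delta$. The
second has exponent $\leq b$, by stability and \eqref{eq:adj}. Hence
$\gamma(L_0g)\leq b-\delta$.
\end{proof}

\begin{prop}\label{prop:main}
If $E$ is stable and $\gamma(E^{(1)})<+\infty$, then
$\gamma(E^{(1)})=\gamma(E)$.
\end{prop}
\begin{proof}
Put $F=E^{(1)}$ and $b=\gamma(F)$. Since $E\subset F$, it suffices to exclude
that $\gamma(E)\leq a<b$ for some real $a$. Suppose that this holds, and let
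$\Sf$ be the set of complex vector fields $Y$ on $U$ with
\[
 \gamma(YE)<b .
\]
It is a $\Ci(U)$-module, and it contains $\Zf(U)$ because $E$ is stable.

$(i)$ \emph{$\Sf$ is invariant under conjugation.} For $Y\in\Sf$ and $f\in E$
we have
\[
 \|Y^*f\|^2=\|Yf\|^2+([Y,Y^*]f|f).
\]
The operator $[Y,Y^*]$ has order $\leq1$. Thus $[Y,Y^*]f\in F$, and the last
term has exponent $\leq a+b$. As $\bar Y$ and $-Y^*$ differ by a function, we
obtain $\gamma(\bar YE)\leq\max\{\gamma(YE),\tfrac12(a+b)\}<b$.

$(ii)$ \emph{If $V$ is a member of a null system on $U$, then
$[V,\Sf]\subset\Sf$.} Given $Y\in\Sf$, choose $\delta>0$ with
$\gamma(YE)\leq b-4\delta$. For $f\in E$ write
\[
 [V,Y]f=V(Yf)-Y(Vf).
\]
The first term has exponent $\leq b-\delta$, by Lemma~\ref{lem:int} applied to
$g=Yf\in F$. The second belongs to $YE$, because $Vf\in E$. Hence
$\gamma([V,Y]E)\leq b-\delta$.

Consider now $\Nf=\{X\in\Sf\mid[X,\Sf]\subset\Sf\}$. It is a Lie algebra by
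the Jacobi identity, it is a $\Ci(U)$-module because
$[\phi X,Y]=\phi[X,Y]-(Y\phi)X$, and it is invariant under conjugation by
$(i)$. By $(ii)$ it contains the members of all null systems on $U$. Thus
$\Vf_U\subset\Nf$. Since $\Hf(U)\subset\Sf$ by $(i)$, we get
$\Yf_U\subset\Sf$. By \eqref{eq:span}, all $\partial_i$ then belong to $\Sf$.
But $F=E+\sum_i\partial_iE$, and so $\gamma(F)<b$, a contradiction.
\end{proof}

\subsection*{Mollifiers}
To a kernel $k(x,y,w)\in\Cic(U\times U\times\R^m)$ and a distribution $v$ on
$U$ we attach the family $T_kv$ given by
\[
 (T_kv)_t(x)=\langle v,k_t(x,\cdot\,)\rangle,\qquad\text{where}\quad
 k_t(x,y)=k\Big(x,y,\frac{x-y}{t}\Big).
\]

\begin{lem}\label{lem:fr}
For every complex vector field $Z$ on $U$ and every kernel $k$ there is a
kernel $k'$ such that $ZT_kv=T_kZv+T_{k'}v$ for all distributions $v$ on $U$.
\end{lem}
\begin{proof}
Let $Z=\sum_ia_i\partial_i$. As $U$ is convex, we can write
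$a_i(x)-a_i(y)=\sum_la_{il}(x,y)(x_l-y_l)$ with $a_{il}\in\Ci(U\times U)$.
The value of $ZT_kv-T_kZv$ at $x$ is obtained by applying $v$ to the function
\[
 y\longmapsto\big(Z_x+Z_y+(\dv Z)(y)\big)k_t(x,y).
\]
By the chain rule, this function is $k'_t(x,\cdot\,)$, with
\[
 k'=\big(Z_x+Z_y+(\dv Z)(y)\big)k
 +{\sum}_{i,l}\,a_{il}(x,y)\,w_l\,\frac{\partial k}{\partial w_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
After shrinking $U$, we may assume that $u$ is a distribution of finite order
$N$ on $U$. The space $W=\C u+\Ci(U)$ consists of distributions of order
$\leq N$, and $\Zf(U)$ maps it into itself. Let $E$ be the span of the
families $T_kv$, for all kernels $k$ and all $v\in W$. It is stable, by
Lemma~\ref{lem:fr} and because $\phi\,T_kv=T_{\phi(x)k}v$.

The derivatives of order $n$ of $k_t$ are uniformly $O(t^{-n})$, whence
$\gamma(E^{(\ell)})\leq N+\ell<+\infty$. Proposition~\ref{prop:main}, applied
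in turn to $E,E^{(1)},E^{(2)},\hdots$, therefore gives
\begin{equation}\label{eq:unif}
 \gamma(E^{(\ell)})=\gamma(E)\leq N\qquad\text{for all }\ell .
\end{equation}

Take $\chi,\psi\in\Cic(U)$, with $\chi=1$ near $p$ and $\psi=1$ near
$\supp\chi$. Let $\rho\geq0$ be a smooth function of integral $1$ supported in
the unit ball of $\R^m$. Its Fourier transform satisfies
$|\hat\rho(\eta)|\geq\cos1>\frac12$ for $|\eta|\leq1$. Put $f=T_ku$, with
$k=\psi(x)\chi(y)\rho(w)$. For small $t$ we have
$f_t=\rho(\,\cdot\,/t)*(\chi u)$, and so
\[
 \hat f_t(\xi)=t^m\hat\rho(t\xi)\,\widehat{\chi u}(\xi).
\]
Choose $t=1/|\xi|$. The $f_t$ are supported in a fixed compact set. Hence
\eqref{eq:unif} yields, for every multi-index $\alpha$ and all large $|\xi|$,
\[
 \tfrac12|\xi|^{-m}\,|\xi^\alpha\widehat{\chi u}(\xi)|
 \leq\|\partial^\alpha f_t\|_{L^1}
 \leq C\|\partial^\alpha f_t\|\leq C_\alpha|\xi|^{N+1}.
\]
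Since $N$ does not depend on $\alpha$, the function $\widehat{\chi u}$ is
rapidly decreasing, and $\chi u$ is smooth. This proves the first assertion.
By \eqref{eq:span}, its hypothesis is satisfied at every point of $U$, and
property $(H)$ at $p$ follows.
\end{proof}

\begin{rmk}
The proof used only that $W$ is $\Zf(U)$-invariant and that the orders of its
elements are bounded. By taking $W=\Ci(U)+\sum_i\Ci(U)u_i$ we obtain the same
conclusion for vector valued distributions $u=(u_1,\hdots,u_n)$ such that, for
each $Z\in\Zf(U)$, there is a smooth matrix $A_Z$ for which $Zu-A_Zu$ is
smooth. This covers $CR$ sections of vector bundles.
\end{rmk}

\section{The maximum modulus principle along leaves}\label{s3}
When $\Yf$ does not span the tangent space, Theorem~\ref{thm:H} can still be
applied on the leaves of $\Vf_2$. The deduction below follows
\cite[Proposition 2.1 and Theorem 3.7]{NP}. We include it to show that it
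needs no subelliptic estimate.

\begin{thm}
Let $\Omega$ be an open subset of $M$ on which $\Vf_2$ has constant rank, and
$f$ a smooth $CR$ function on $\Omega$. If $|f|$ takes its maximum at
$p_0\in\Omega$, then $f$ is constant on the leaf $\Lambda$ of $\Vf_2$ in
$\Omega$ which contains $p_0$.
\end{thm}
\begin{proof}
We give $\Lambda$ its topology of connected manifold. By \eqref{eq:null},
$\im L_0=\sum_j[\re Z_j,\im Z_j]$, so that all members of the systems of $\Kf$
are tangent to $\Lambda$. Their restrictions form null systems, and generate a
$\Zf$-structure on $\Lambda$ for which $f|_\Lambda$ is $CR$. The corresponding
$\Vf_2$, and a fortiori the corresponding $\Yf$, spans $T\Lambda$. By
Theorem~\ref{thm:H}, the Banach space $B$ of bounded continuous $CR$ functions
on $\Lambda$ is contained in $\mathcal C^1(\Lambda)$. The inclusion is
continuous by the closed graph theorem, and hence the unit ball of $B$ is
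equicontinuous.

The case $f(p_0)=0$ is trivial, so we may assume that $f(p_0)=1$. The powers
of $\frac12(1+f)|_\Lambda$ lie in the unit ball of $B$, and converge pointwise
to the characteristic function of $\Lambda\cap\{f=1\}$. This function is
therefore continuous. As $\Lambda$ is connected, $f=1$ on $\Lambda$.
\end{proof}

\end{document}
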